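\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}

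\title{Model structures on pro-categories via flat presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blom and Moerdijk on simplicial model structures on pro-categories. The model structure is obtained in one step, by transfer along mapping spaces. Its underlying $\infty$-category is identified by comparison with flat simplicial presheaves, where a mapping cylinder argument replaces the inductive rectification of diagrams. The Kan--Quillen and Joyal enrichments are treated together.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BM}, Blom and Moerdijk showed how to pro-complete a simplicial model category with respect to a small subcategory and a collection of fibrant objects. Their construction includes the homotopy theories of pro-$p$ spaces and of profinite spaces, due to Morel \cite{Morel} and Quick \cite{Quick}, and it also yields a homotopy theory of profinite $\infty$-categories.

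The aim of this note is to give a simpler proof of their main result, stated below. As in their paper, a simplicial model category may be enriched over either the Kan--Quillen or the Joyal model structure.

\begin{theorem}[{\cite[Theorem 1.1]{BM}}]\label{thm:main}
Suppose that all objects of the simplicial model category $\cE$ are cofibrant. Let $\bC\subseteq\cE$ be an essentially small full subcategory, closed under finite limits and under cotensors by finite simplicial sets, and let $\bT$ be a collection of fibrant objects of $\bC$. Then there is a fibrantly generated simplicial model structure on $\Pro(\bC)$ such that:
\begin{enumerate}[(1)]
\item A map $X\to Y$ is a weak equivalence precisely when $\Map(Y,t)\to\Map(X,t)$ is one for all $t\in\bT$.
\item All objects are cofibrant.
\item The adjunction $\cE\rightleftarrows\Pro(\bC)$ induced by $\bC\subseteq\cE$ is a simplicial Quillen adjunction.
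\item If $\bT$ is closed under pullbacks along fibrations and under cotensors by finite simplicial sets, then the underlying $\infty$-category of $\Pro(\bC)$ is equivalent to $\Pro(N(\bT))$.
\end{enumerate}
\end{theorem}

Here $N(\bT)$ is the homotopy coherent nerve of the full simplicial subcategory on $\bT$. In the Joyal case it is formed after passing to the maximal Kan complexes in the mapping objects, as in \cite[Warning A.1]{BM}. In item (4) it is understood that $\bT$ is non-empty, since $\Pro(\varnothing)$ has no objects.

The proof rests on two observations. First, $\Map(X,t)$ is fibrant for every pro-object $X$. One can therefore define both the weak equivalences and the cofibrations by means of the functors $\Map(-,t)$, and Quillen's path object argument gives items (1)--(3). Second, these functors together send $\Pro(\bC)$ to a category of simplicial presheaves, which already contains a model for the opposite of $\Pro(N(\bT))$, namely the \emph{flat} presheaves. Item (4) then says that the unit of an adjunction is a weak equivalence on flat presheaves. This is clear for representable presheaves, and it passes to filtered colimits.

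\paragraph{Relation to the proof by Blom--Moerdijk.}
In \cite{BM}, items (1)--(3) are reached in three stages. A model structure is constructed for an axiomatic ``fibration test category'', it is compared with the one for a smaller category of test objects, and the two are mixed to give a Bousfield localization. Item (4) uses the fat small object argument of \cite{MRV}, a reduction to cofinite directed posets, and an inductive rectification of homotopy coherent diagrams in $\bT$. None of these steps occurs here, and the proof of Theorem~\ref{thm:main} uses no lemma of \cite{BM}. Where they rectify a filtered diagram, we only make one homotopy commutative triangle strict (Lemma~\ref{lem:lazard}). What we need about $\infty$-categorical ind-completions is the list of textbook facts in Section~\ref{ssec:presheaves}.

\paragraph{Relation to other work.}
The path object argument is Quillen's \cite[\S II.4]{Quillen}. Transfer along a family of mapping space functors, and the comparison with presheaves by a singular and a realization functor, go back to Dwyer and Kan \cite{DK}. The closest earlier work besides \cite{BM} is Blom's note \cite{Blom}, whose appendix simplifies the construction of \cite{BM} under the name ``minimal cofibration test categories''. For the Kan--Quillen enrichment, model structures of the form given in Theorem~\ref{thm:model} appear there (see \cite[Theorem 2.2]{Blom}), together with a description of their underlying $\infty$-categories in terms of finite cell complexes. We claim no novelty for this model structure. Our contribution is the route to the whole of Theorem~\ref{thm:main}, in particular the argument of Section~\ref{sec:infty}. In that section, Lemma~\ref{lem:lazard} imitates Lazard's theorem on flat modules \cite{Lazard}, and the use of the unit follows the pattern of Lurie's proof of the rigidification theorem of Badzioch and Bergner \cite[\S 5.5.9]{HTT}. An analogue of item (4) for weak fibration categories was proved by Barnea, Harpaz and Horel \cite{BHH}.

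\paragraph{Overview of the paper.}
Section~\ref{sec:prelim} collects the standard material that we use. Following \cite{BM}, we work with ind-categories first: the model structure is constructed in Section~\ref{sec:model} and its underlying $\infty$-category is computed in Section~\ref{sec:infty}. Theorem~\ref{thm:main} is deduced by duality in Section~\ref{sec:pro}. The theorem does not prescribe the cofibrations, and Section~\ref{sec:comparison} shows that our argument also produces the particular choice made in \cite{BM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial conventions}\label{ssec:conventions}

Let $\cV$ be $\sSet$ with either the Kan--Quillen or the Joyal model structure. Unless stated otherwise, weak equivalences and fibrations of simplicial sets are those of $\cV$, and simplicial model categories are enriched over $\cV$. Both structures are cartesian and cofibrantly generated, with generating cofibrations $\partial\Delta^n\to\Delta^n$. In particular they have the same trivial fibrations. Their fibrant objects are characterized by horn filling, so they are closed under filtered colimits. We write $J$ for the nerve of the contractible groupoid on two objects. In both structures $A\times J$ is a cylinder object for $A$.

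For a fibrant simplicial set $A$, let $kA\subseteq A$ consist of the simplices all of whose edges are invertible. It is a Kan complex \cite[Proposition 1.2.5.3]{HTT}, and $kA=A$ in the Kan--Quillen case. We use two properties of $k$. The first follows from its description, and the second is \cite[Tags 032X and 01HG]{Kerodon}.
\begin{enumerate}[(K1)]
\item Every map from a Kan complex to $A$ lands in $kA$. The functor $k$ preserves finite products and filtered colimits.
\item The functor $k$ takes weak equivalences to homotopy equivalences. Conversely, a map $A\to B$ of fibrant simplicial sets is a weak equivalence if $k(A^{\Delta^1})\to k(B^{\Delta^1})$ is a homotopy equivalence.
\end{enumerate}

For a simplicial model category $\cM$, let $\cM^\circ$ be the category of its fibrant-cofibrant objects, enriched in the Kan complexes $k\Map(X,Y)$. The \emph{underlying $\infty$-category} of $\cM$ is $\cM_\infty=N(\cM^\circ)$. A weak equivalence $f$ between objects of $\cM^\circ$ is invertible in $\pi_0\cM^\circ$, because $\pi_0k\Map(Z,f)$ is bijective for all $Z\in\cM^\circ$. A functor between categories enriched in Kan complexes induces an equivalence of nerves if it is a homotopy equivalence on mapping spaces and essentially surjective on homotopy categories \cite[Theorem 2.2.5.1]{HTT}.

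\subsection{Ind-categories}\label{ssec:ind}

We recall some facts from \cite[\S 6.1]{KS} and \cite{Kelly}. For a small category $\bC$ with finite colimits, $\Ind(\bC)$ is the category of left exact functors $\bC^{op}\to\Set$. It is locally finitely presentable, and every locally finitely presentable category is of this form. The objects of $\bC$ are finitely presentable in $\Ind(\bC)$, and the inclusion $\bC\subseteq\Ind(\bC)$ preserves finite colimits. For a full subcategory $\bT\subseteq\bC$, the functor $\Ind(\bT)\to\Ind(\bC)$ is fully faithful and preserves filtered colimits. Hence the class of filtered colimits of objects of $\bT$ is itself closed under filtered colimits.

A simplicial category $\bC$ is \emph{finitely tensored} if it has finite colimits, in the enriched sense, and tensors by finite simplicial sets. In that case $\Ind(\bC)$ is enriched by
\[\Map(\{x_i\},\{y_j\})=\lim_i\colim_j\Map(x_i,y_j).\]
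For $c\in\bC$ one has $\Map(c,X)_n=\Hom(c\otimes\Delta^n,X)$, so $\Map(c,-)$ preserves limits and filtered colimits. The category $\Ind(\bC)$ is tensored and cotensored. The tensor $\{x_i\}\otimes A$ is the colimit of the objects $x_i\otimes A'$ for $A'\subseteq A$ finite, and the cotensor $X^A$ is the left exact functor $c\mapsto\Hom(A,\Map(c,X))$.

Given a set of maps $\cI$, an \emph{$\cI$-cell complex} is an object obtained from $\varnothing$ by a transfinite composition of pushouts of maps in $\cI$. It is \emph{finite} if the composition can be taken finite. If $\cI$ generates the cofibrations of a model structure, then by the small object argument every object receives a trivial fibration from an $\cI$-cell complex \cite[\S 2.1]{Hovey}. The next lemma is an elementary special case of the results of \cite{MRV}.

\begin{lemma}\label{lem:cells}
Let $\bC$ be a small category with finite colimits and $\cI$ a set of maps in $\bC$. Let $\bT\subseteq\bC$ be a full subcategory containing $\varnothing$, and containing $s\cup_a b$ whenever $a\to b$ is in $\cI$ and $a\to s$ is a map with $s\in\bT$. Then every $\cI$-cell complex in $\Ind(\bC)$ is a filtered colimit of objects of $\bT$.
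\end{lemma}

\begin{proof}
We use transfinite induction. The initial and limit stages are covered by the hypothesis and the facts above. Suppose that $X=\colim_i s_i$ is a filtered colimit of objects of $\bT$, and attach $a\to b$ along a map $a\to X$. This map factors through some $s_{i_0}$, and then $X\cup_a b$ is the filtered colimit $\colim_{i_0\to i}(s_i\cup_a b)$.
\end{proof}

\subsection{Simplicial presheaves}\label{ssec:presheaves}

Let $\bS$ be a small category enriched in Kan complexes. We write $\bP$ for the category of simplicial functors $\bS^{op}\to\sSet$, and $yt$ for the presheaf represented by $t$. We \emph{always} give $\bP$ the projective Kan--Quillen model structure, whichever $\cV$ has been chosen. It is locally finitely presentable and enriched over the Kan--Quillen structure, and its weak equivalences are stable under filtered colimits. Its generating cofibrations and generating trivial cofibrations are
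\[yt\times\partial\Delta^n\to yt\times\Delta^n\qquad\text{and}\qquad yt\times\Lambda^n_j\to yt\times\Delta^n,\]
which are maps between finitely presentable objects. Each $yt$ lies in $\bP^\circ$. We use the following results from \cite{HTT}.
\begin{enumerate}[(P1)]
\item $\bP_\infty$ is equivalent to the $\infty$-category of presheaves on $N(\bS)$, compatibly with the Yoneda embeddings (Proposition 5.1.1.1 and \S 5.1.3).
\item Homotopy colimits in $\bP$ are colimits in $\bP_\infty$ (Theorem 4.2.4.1). This applies to filtered colimits and to pushouts along cofibrations.
\item Under (P1), $\Ind(N(\bS))$ is the full subcategory of $\bP_\infty$ on the filtered colimits of representables (Corollary 5.3.5.4).
\item Representables are compact in $\bP_\infty$, and finite colimits of compact objects are compact (Proposition 5.1.6.8 and Corollary 5.3.4.15).
\end{enumerate}

\begin{definition}
A presheaf is \emph{flat} if the object of $\bP_\infty$ that it determines lies in $\Ind(N(\bS))$.
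\end{definition}

Thus $\Ind(N(\bS))$ is the nerve of the full subcategory of $\bP^\circ$ on the flat presheaves. By (P2) and (P3), a filtered colimit of representables in $\bP$ is flat. By (P2) and (P4), a finite cell complex determines a compact object of $\bP_\infty$: one treats $yt\times\partial\Delta^n$ by induction on $n$, and then attaches the cells one at a time.

\section{The transferred model structure on \texorpdfstring{$\Ind(\bC)$}{Ind(C)}}\label{sec:model}

\begin{theorem}\label{thm:model}
Let $\bC$ be a small finitely tensored simplicial category, and let $\bT$ be a set of objects of $\bC$ such that $\Map(t,c)$ is fibrant for all $t\in\bT$ and $c\in\bC$. Then $\Ind(\bC)$ has a cofibrantly generated simplicial model structure in which $f$ is a weak equivalence (a fibration) if and only if $\Map(t,f)$ is one for every $t\in\bT$. All objects are fibrant, and the cofibrations are generated by
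\[\cI=\{t\otimes\partial\Delta^n\to t\otimes\Delta^n\mid t\in\bT,\ n\geq0\}.\]
\end{theorem}

\begin{proof}
Define weak equivalences and fibrations as stated, and define cofibrations by the left lifting property against trivial fibrations. The two out of three property is inherited from $\cV$, and all three classes are closed under retracts. We record three facts.
\begin{enumerate}[(a)]
\item Every map $X\to *$ is a fibration, since $\Map(t,\{x_i\})=\colim_i\Map(t,x_i)$ is fibrant.
\item For a fibration $p\colon X\to Y$ and a monomorphism of simplicial sets $A\to B$, the pullback-power map $X^B\to X^A\times_{Y^A}Y^B$ is a fibration, trivial if $p$ or $A\to B$ is a weak equivalence. This holds because $\Map(t,-)$ preserves pullbacks and cotensors.
\item Let $\cJ$ consist of the maps $t\otimes A\to t\otimes B$, with $t\in\bT$ and $A\to B$ a generating trivial cofibration of $\cV$. By adjunction, the fibrations are the maps with the right lifting property against $\cJ$, and the trivial fibrations are those with the right lifting property against $\cI$.
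\end{enumerate}
Since $\Ind(\bC)$ is locally presentable, the small object argument applies to both sets, whether or not $A$ and $B$ are finite. So every map factors as a cofibration followed by a trivial fibration, and also as $pi$, where $p$ is a fibration and $i$ has the left lifting property against all fibrations.

We claim that such a map $i\colon X\to Y$ is a weak equivalence. By (a) it has a retraction $r$. By (a) and (b), the map $Y^J\to Y\times Y$ is a fibration, so there is a lift in the square
\[\begin{tikzcd}[column sep=large]
X \ar[r] \ar[d,"i"'] & Y^J \ar[d] \\
Y \ar[r,"{(\id,\,ir)}"'] \ar[ur,dashed] & Y\times Y
\end{tikzcd}\]
whose top map is the constant homotopy on $i$. Applying $\Map(t,-)$ shows that $\Map(t,r)$ is a $J$-homotopy inverse of $\Map(t,i)$. This proves the claim, and with it the second factorization axiom.

Finally, factor a trivial cofibration $f$ as $pi$ in this way. Then $p$ is a trivial fibration, so $f$ is a retract of $i$ and lifts against all fibrations. We therefore have a model structure. It is cofibrantly generated by (c) and simplicial by (b).
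\end{proof}

\section{The underlying \texorpdfstring{$\infty$}{infinity}-category of \texorpdfstring{$\Ind(\bC)$}{Ind(C)}}\label{sec:infty}

Throughout this section, $\cM$ is $\Ind(\bC)$ with the model structure of Theorem~\ref{thm:model}. The objects of $\bT$ are fibrant and cofibrant. They span a full subcategory $\bS\subseteq\cM^\circ$, and $N(\bT)$ is by definition $N(\bS)$.

\begin{theorem}\label{thm:infty}
Suppose that $\bT$ is non-empty and, up to isomorphism, closed under tensors by finite simplicial sets and under pushouts along the maps in $\cI$. Then $\Ind(N(\bT))\simeq\cM_\infty$.
\end{theorem}

We assume these hypotheses from now on. Note that they give $\varnothing=t\otimes\varnothing\in\bT$. Let $\bP$ be the category of simplicial presheaves on $\bS$. The simplicial functor $\bS\to\cM$ induces a simplicial adjunction
\[L:\bP\rightleftarrows\cM:R,\qquad LF=\int^{t\in\bS}t\otimes F(t),\qquad (RX)(t)=\Map(t,X),\]
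with $L(yt)\cong t$. Since $k$ preserves products, the formula
\[(hX)(t)=k\Map(t,X)\]
defines a fibrant subpresheaf $hX\subseteq RX$, and $ht=yt$ for $t\in\bT$. In the Kan--Quillen case $h=R$.

We will show that $L$ restricts to the required equivalence. This takes four lemmas, the first of which concerns presheaves only.

\begin{lemma}\label{lem:lazard}
Every flat presheaf is weakly equivalent to a filtered colimit $G=\colim_iG_i$ in $\bP$, where $G$ and the $G_i$ lie in $\bP^\circ$ and each $G_i$ is weakly equivalent to a representable.
\end{lemma}

\begin{proof}
We may assume that the given flat presheaf $F$ is a fibrant cell complex. Call a presheaf \emph{basic} if it is finitely presentable, cofibrant and weakly equivalent to a representable. We claim that every map to $F$ from a finitely presentable presheaf factors through a basic one.

By Lemma~\ref{lem:cells}, $F$ is a filtered colimit of finite cell complexes, so it suffices to treat a map $u\colon K\to F$ from a finite cell complex. In $\bP_\infty$, the object $K$ is compact and $F$ is a filtered colimit of representables. Hence $u$ factors through some $yt$ in the homotopy category. As $K$ and $yt$ are cofibrant, and $yt$ and $F$ are fibrant, there are maps $v\colon K\to yt$ and $w\colon yt\to F$ and a homotopy $K\times\Delta^1\to F$ from $u$ to $wv$. So $u$ factors strictly through the mapping cylinder
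\[(K\times\Delta^1)\cup_{K\times\{1\}}yt\]
of $v$. This presheaf is finitely presentable and receives a trivial cofibration from $yt$, so it is basic. This proves the claim.

Now $F$ is the colimit of the filtered category of finitely presentable presheaves over $F$. By the claim, every object of this category maps into the full subcategory of basic presheaves over $F$, which is therefore filtered and cofinal. Thus $F=\colim_iK_i$ is a filtered colimit of basic presheaves.

Let $F\to F^f$ be the functorial fibrant replacement obtained by attaching fillers for all horns $yt\times\Lambda^n_j\to F$, countably many times over. It is a trivial cofibration, and $(-)^f$ preserves filtered colimits because the horns are finitely presentable. Take $G=F^f$ and $G_i=K_i^f$.
\end{proof}

\begin{lemma}\label{lem:h}
The functor $h\colon\cM\to\bP$ preserves filtered colimits, and it preserves and reflects weak equivalences. Every $hX$ is flat.
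\end{lemma}

\begin{proof}
Filtered colimits are preserved by $\Map(t,-)$ and by $k$. The statement on weak equivalences follows from (K2), since $k(\Map(t,X)^{\Delta^1})=(hX)(t\otimes\Delta^1)$ and $t\otimes\Delta^1\in\bT$. For the last statement we may therefore replace $X$ by an $\cI$-cell complex. By Lemma~\ref{lem:cells}, $X$ is then a filtered colimit $\colim_it_i$ of objects of $\bT$, and $hX=\colim_iyt_i$ is flat.
\end{proof}

\begin{lemma}\label{lem:adjunction}
The functor $L$ restricts to a simplicial functor $\bP^\circ\to\cM^\circ$. For $F\in\bP^\circ$ and $X\in\cM$, the isomorphism $\Map(LF,X)\cong\Map(F,RX)$ restricts to
\[k\Map(LF,X)\cong\Map(F,hX).\]
\end{lemma}

\begin{proof}
The functor $R$ preserves trivial fibrations, as these are the same in both model structures on $\sSet$. So $LF$ is cofibrant, and $\Map(F,RX)\cong\Map(LF,X)$ is fibrant. The mapping spaces of $\bP^\circ$ are Kan complexes, so the first statement follows from (K1).

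The simplicial subset $\Map(F,hX)\subseteq\Map(F,RX)$ is a Kan complex, hence contained in $k\Map(F,RX)$. Conversely, for each $t$ the evaluation map
\[k\Map(F,RX)\times F(t)\to\Map(t,X)\]
is defined on a Kan complex, so it lands in $(hX)(t)$. This gives the other inclusion.
\end{proof}

In particular, for $F\in\bP^\circ$ the unit $F\to RLF$ factors through a natural map $\eta_F\colon F\to hLF$.

\begin{lemma}\label{lem:unit}
If $F\in\bP^\circ$ is flat, then $\eta_F$ is a weak equivalence.
\end{lemma}

\begin{proof}
Two weakly equivalent objects of $\bP^\circ$ are joined by a single weak equivalence $u\colon F\to F'$, which is invertible in $\pi_0\bP^\circ$. Then $Lu$ is invertible in $\pi_0\cM^\circ$, so $hLu$ is a weak equivalence. Hence $\eta_F$ is a weak equivalence if and only if $\eta_{F'}$ is.

We may therefore replace $F$ by the presheaf $G=\colim_iG_i$ of Lemma~\ref{lem:lazard}. Since $\eta_{yt}$ is an isomorphism, each $\eta_{G_i}$ is a weak equivalence. Since $L$ and $h$ preserve filtered colimits, so is $\eta_G=\colim_i\eta_{G_i}$.
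\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
Restrict $L\colon\bP^\circ\to\cM^\circ$ to the flat presheaves. For flat $F,G\in\bP^\circ$, the map
\[\Map(F,G)\to k\Map(LF,LG)\cong\Map(F,hLG)\]
is composition with $\eta_G$. By Lemma~\ref{lem:unit}, $\eta_G$ is a weak equivalence between fibrant presheaves. As $F$ is cofibrant, the displayed map is a homotopy equivalence.

Given $X\in\cM^\circ$, choose a trivial fibration $F\to hX$ with $F$ cofibrant. Then $F$ lies in $\bP^\circ$ and is flat by Lemma~\ref{lem:h}. If $\varepsilon\colon LF\to X$ is the adjoint map, then our trivial fibration is $h\varepsilon\circ\eta_F$. So $h\varepsilon$ is a weak equivalence by Lemma~\ref{lem:unit}, and $\varepsilon$ is one by Lemma~\ref{lem:h}. Thus $X\cong LF$ in $\pi_0\cM^\circ$.

Passing to nerves gives an equivalence $\Ind(N(\bT))\to\cM_\infty$.
\end{proof}

\section{The dual statements for \texorpdfstring{$\Pro(\bC)$}{Pro(C)}}\label{sec:pro}

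\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\bC$ is small. Its opposite is finitely tensored, and $\Map(c,t)$ is fibrant for $c\in\bC$ and $t\in\bT$, because $c$ is cofibrant and $t$ is fibrant in $\cE$. So Theorem~\ref{thm:model} gives a fibrantly generated simplicial model structure on $\Pro(\bC)=\Ind(\bC^{op})^{op}$ satisfying (1) and (2). In it, $f$ is a (trivial) cofibration if and only if $\Map(f,t)$ is a (trivial) fibration for all $t\in\bT$.

For (3), let $U\colon\Pro(\bC)\to\cE$ be the simplicial functor $\{x_i\}\mapsto\lim_ix_i$. For $E\in\cE$, the left exact functor $\Hom(E,-)\colon\bC\to\Set$ is a pro-object $\widehat E$ with $\Hom(\widehat E,c)=\Hom(E,c)$. Applying this to the objects $c^{\Delta^n}$ gives $\Map(\widehat E,c)\cong\Map(E,c)$, and taking limits gives the simplicial adjunction
\[\Map(\widehat E,X)\cong\Map(E,UX).\]
If $f$ is a (trivial) cofibration in $\cE$, then $\Map(\widehat f,t)\cong\Map(f,t)$ is a (trivial) fibration for every $t\in\bT$. Hence $\widehat f$ is a (trivial) cofibration.

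Under the hypotheses of (4), each map $t^{\Delta^n}\to t^{\partial\Delta^n}$ with $t\in\bT$ is a fibration of $\cE$ between objects of $\bT$, so $\bT$ is closed under pullbacks along these maps. Theorem~\ref{thm:infty} thus applies to $\bC^{op}$, and
\[\Pro(\bC)_\infty\simeq\Ind(N(\bT)^{op})^{op}=\Pro(N(\bT)).\qedhere\]
\end{proof}

\section{Comparison to the completed model structure}\label{sec:comparison}

The model structure on $\Pro(\bC)$ chosen in \cite{BM} has the same weak equivalences as ours, but possibly more fibrations. The same proof accommodates such additional generators. For maps $q\colon a\to b$ and $p\colon X\to Y$, write $\langle q,p\rangle$ for the map
\[\Map(b,X)\to\Map(a,X)\times_{\Map(a,Y)}\Map(b,Y).\]

\begin{proposition}\label{prop:extra}
In the situation of Theorem~\ref{thm:model}, let $Q$ be a set of maps in $\bC$ such that $\Map(q,c)$ is a trivial fibration for all $q\in Q$ and $c\in\bC$. Then $\Ind(\bC)$ has a cofibrantly generated simplicial model structure with the same weak equivalences, whose fibrations are those fibrations $p$ of Theorem~\ref{thm:model} for which $\langle q,p\rangle$ is a trivial fibration for all $q\in Q$. All objects are fibrant, and the underlying $\infty$-category is unchanged up to equivalence.
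\end{proposition}

\begin{proof}
The proof of Theorem~\ref{thm:model} needs only facts (a)--(c), which we check for the new fibrations. Fact (a) holds because trivial fibrations of simplicial sets are stable under filtered colimits. Fact (b) holds because $\langle q,-\rangle$ takes the pullback-power of $p$ with $A\to B$ to the pullback-power of $\langle q,p\rangle$ with $A\to B$. Fact (c) holds once we add, to both $\cI$ and $\cJ$, the pushout-products of the maps in $Q$ with the boundary inclusions.

The old category $\Ind(\bC)^\circ$ is a full subcategory of the new one, and every object receives a weak equivalence from an object of the old one. So their nerves are equivalent.
\end{proof}

\begin{remark}
In the situation of Theorem~\ref{thm:main}, apply the dual of Proposition~\ref{prop:extra} with $Q$ the set of all trivial fibrations between fibrant objects of $\bC$. The hypothesis on $Q$ holds because all objects of $\cE$ are cofibrant. Items (1), (2) and (4) carry over by the proposition. Item (3) follows as before, since $\langle\widehat f,q\rangle\cong\langle f,q\rangle$ is a trivial fibration for every cofibration $f$ of $\cE$ and every $q\in Q$.

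The result is exactly the model structure of \cite[\S 8]{BM}. Indeed, the cofibrations there are the maps with the left lifting property against $Q$, and our cofibrations have this property. Conversely, they are the cofibrations of a simplicial model structure in which the objects of $\bT$ are fibrant and the maps in $Q$ are trivial fibrations \cite[Theorem 5.2]{BM}, so they satisfy our conditions. The same reasoning identifies the completed model structure of any fibration test category, taking for $Q$ its trivial fibrations. By \cite[\S 6]{BM}, this includes the model structures of Quick and Morel.
\end{remark}

\end{document}
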